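# Fundamental theorems for tensor invariants over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the fundamental theorems of invariant theory for arbitrary tuples of tensors from characteristic zero to the integers and to every characteristic. In the stable range, over any commutative ring, the invariants form a polynomial ring on Witt–Burnside coordinates attached to coverings of graphs. In every dimension these coordinates generate the invariants up to $p$-th powers, and they separate closed orbits within a degree bound independent of $p$. The powers cannot be avoided. We determine the relations up to radical among the characteristic coefficients of tensor networks. We also prove that a structure with closed orbit has a model over the algebraic integers exactly when all its contractions are algebraic integers. These results answer a question of Meir.

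## 1. Introduction

Fix a *type* $(a_i,b_i)_{i=1}^r$ with $1\le a_i+b_i\le m$. A *structure* on a finite free module $V$ is a tuple of linear maps $x_i:V^{\otimes b_i}\to V^{\otimes a_i}$. Algebras, Hopf algebras and tuples of matrices are examples. Structures of rank $d$ form an affine space $U_d$ over $\mathbb Z$, on which the group scheme $G=\mathrm{GL}_d$ acts. We study $R[U_d]^G$ for a commutative ring $R$.

### Previous results

In characteristic zero, contractions of closed diagrams span the invariants, and all relations come from antisymmetrizing $d+1$ edges. See [Pr, Raz] for matrices and [Sc, M2] for general types. Derksen [De] gives degree bounds. Cai and Young [CY] use these invariants to prove a converse of the Holant theorem, also in characteristic zero.

In arbitrary characteristic, fundamental theorems are known for vectors and covectors [DP], for matrices (Donkin [Do], Zubkov [Z1]), and for other tensors with two indices [Z2]. The matrix proofs use good filtrations of the coordinate ring. For general tensors such filtrations are available in sufficiently large characteristic [DM].

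I know of no earlier description covering tensors with three or more indices in all characteristics. Contractions do not suffice, since in characteristic $p$ they all vanish on $x^{\oplus p}$.

Meir [M1] viewed diagrams as covering spaces and constructed lattices in the universal ring of invariants, which are PSH-algebras in Zelevinsky's sense. As a route to integral invariant theory, he asked whether they lie in $\mathbb Z[U_d]^G$ and whether they exhaust it [M1, §11].

### Definitions

A *diagram* $\Gamma$ has a finite set of vertices, whose size is written $|\Gamma|$. Each vertex has a type $i$, with $a_i$ numbered output ports and $b_i$ numbered input ports. The edges form a bijection from output ports to input ports. Contracting along the edges gives an invariant $Z_\Gamma$.

Morphisms of diagrams preserve types, port numbers and edges. A morphism of connected diagrams is a covering [M1, §3]. For connected $\Gamma$, define $w_\Gamma$ recursively by

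$$Z_\Gamma=\sum_{\Delta}|\mathrm{Hom}(\Gamma,\Delta)|\;w_\Delta^{\,|\Gamma|/|\Delta|}.\tag{1}$$

Here $\Delta$ runs over the isomorphism classes of connected diagrams covered by $\Gamma$. Thus $w_\Gamma$ is a polynomial with rational coefficients in the $Z_\Delta$, of the same multidegree as $Z_\Gamma$. Equations (1) are the ghost equations of the Witt–Burnside rings of Dress and Siebeneicher [DS], applied to profinite fundamental groups of graphs.

An *$\ell$-network* is defined like a diagram, but it also has $\ell$ numbered incoming legs and $\ell$ numbered outgoing legs. An edge may join an incoming leg directly to an outgoing leg. Isomorphism classes of $\ell$-networks form a monoid $\mathcal D_\ell$ containing $S_\ell$. A linear combination $A$ of $\ell$-networks gives an operator $A(x)$ on $V^{\otimes \ell}$. We write

$$\det(1-tA(x))=\sum_j(-t)^j\sigma_j(A)(x).$$

Let $\mathcal C_d$ be the ring generated by the $\sigma_j(A)$, for all networks $A$, in dimension $d$. Let $\mathcal W_d$ be the ring generated by the $w_\Gamma$ in dimension $d$. Put $\mathcal B_d=\mathbb Z[U_d]^G$.

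Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$.

### Results

**Theorem A (the stable ring).** Every $w_\Gamma$ has integer coefficients in every dimension. Let $R$ be any commutative ring and let $\mathbf n=(n_i)$ satisfy $\sum n_ia_i\le d$. Then the monomials of multidegree $\mathbf n$ in the $w_\Gamma$ form an $R$-basis of $R[U_d]^G_{\mathbf n}$.

**Theorem B (first fundamental theorem).** For every $d\ge1$ we have $\mathcal C_d\subseteq\mathcal W_d\subseteq\mathcal B_d$, and the following hold.

1. Let $p>0$ and let $X\subseteq U_{d,k}$ be a closed $G$-stable subscheme. For each $f\in k[X]^G$, some power $f^{p^s}$ lies in the image of $k\otimes\mathcal C_d$.
2. In any characteristic, the orbit closures of $x,y\in U_d(k)$ meet if and only if $w_\Gamma(x)=w_\Gamma(y)$ for all connected $\Gamma$ with
$$|\Gamma|\le(2m)^{5d^4}.$$
3. The ring $\mathcal B_d$ is finite over $\mathcal C_d$. It is the normalization of both $\mathcal C_d$ and $\mathcal W_d$.

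The bound in (2) is independent of $p$ and of the number of tensors. Section 7 shows that the powers in (1) are necessary and that any bound in (2) must grow exponentially in $d$.

To state the relations we use three pieces of notation.

- The space $\mathcal N_\ell\subseteq k\mathcal D_\ell$ is spanned by the alternating sums obtained by choosing $d+1$ edges of a network and permuting their heads.
- For $P=\prod(1-\alpha_it)$ and $Q=\prod(1-\beta_jt)$, put $P*Q=\prod(1-\alpha_i\beta_jt)$.
- Let $H$ be a network for the type consisting of one endomorphism, and let $A\in k\mathcal D_\ell$. Then $H[A]$ is obtained by replacing every edge of $H$ by $\ell$ parallel edges and every vertex by $A$.

**Theorem C (second fundamental theorem).** Suppose that $P_A\in1+tk[t]$ is given for all $A\in k\mathcal D_\ell$ and all $\ell\ge0$. There is an $x\in U_d(k)$ with $P_A=\det(1-tA(x))$ for all $A$ if and only if the following hold.

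- **(R1)** $\deg P_A\le d^\ell$.
- **(R2)** $P_{c_1A_1+\dots+c_sA_s}(t)=\prod_uP_{A_u}(c_ut^{|u|})$. Here $u$ runs over the Lyndon words in $1,\dots,s$, and $A_u,c_u$ are the corresponding products.
- **(R3)** $P_{A\otimes A'}=P_A*P_{A'}$.
- **(R4)** $P_{H[A]}=\det(1-tH(B))$ for every $d^\ell\times d^\ell$ matrix $B$ with $\det(1-tB)=P_A$.
- **(R5)** $P_A=1$ for $A\in\mathcal N_\ell$.

Exactly one closed orbit consists of such points $x$.

This is a characteristic-free counterpart of Schrijver's theorem [Sc]. It is also an analogue, for arbitrary structures, of Chenevier's reconstruction of representations from determinants [Ch].

**Theorem D (integral models).** Let $x\in U_d(\mathbb C)$ have closed orbit. There is a basis in which all structure constants of $x$ are algebraic integers if and only if every $Z_\Gamma(x)$ is an algebraic integer.

In particular, a finite-dimensional semisimple complex Hopf algebra has a Hopf order over a number ring if and only if all contractions of its structure tensors are algebraic integers.

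Such orders need not exist [CM]. Meir [M3] had shown that integrality of certain contractions implies Kaplansky's sixth conjecture for the Hopf algebra concerned.

**Theorem E (Meir's question).** Meir's PSH-lattices lie in $\overline{\mathbb Z}[w_\Gamma]$, and so map into $\overline{\mathbb Z}[U_d]^G$ for every $d$. If some irreducible diagram has fundamental group of rank at least two, then for large $d$ they do not span the integral invariants, even among combinations of covers of that diagram.

Algebraic integers appear here because Meir's basis involves character values.

The proof of Theorem A adapts Williams's state splitting [Wi] and the Morse–Hedlund counting argument from symbolic dynamics. Theorems B and C use Steinberg modules, following the idea of Haboush's proof of geometric reductivity [Ha].

## 2. Stable invariants

A *stable invariant* over $R$ is a sequence $f_d\in R[U_d]^{\mathrm{GL}_d}$ of bounded degree with $f_{d+1}(x\oplus0)=f_d(x)$. It can be evaluated on any structure over any $R$-algebra.

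Given maps $y_i:V^{\otimes b_i}\to W^{\otimes a_i}$ and $g:W\to V$, put $g\cdot y=(g^{\otimes a_i}y_i)$ and $y\cdot g=(y_ig^{\otimes b_i})$. These are structures on $V$ and $W$ respectively. Every stable invariant satisfies

$$f(g\cdot y)=f(y\cdot g).\tag{2}$$

Indeed, after padding by zeros we may assume $V=W$. For invertible $g$ the two structures are isomorphic. The general case follows because the generic determinant is not a zero divisor.

**Lemma 2.1.** If $N=\sum n_ia_i\le d$, every element of $R[U_d]^G_{\mathbf n}$ extends uniquely to a stable invariant of multidegree $\mathbf n$.

*Proof.* We may assume $N=\sum n_ib_i$, since otherwise the action of scalars shows that there are no nonzero invariants. Let $D\ge d$. Let $S$ be the Schur algebra dual to the forms of degree $N$ on $D\times D$ matrices.

The operations $g\cdot x$ and $x\cdot g$ make the dual $B$ of $R[U_D]_{\mathbf n}$ an $S$-bimodule. By the proof of (2), the invariants are exactly the linear forms on $B/[S,B]$.

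Let $\varepsilon\in S$ be the idempotent given by projection onto $R^d$. Then $\varepsilon S\varepsilon$ and $\varepsilon B\varepsilon$ are the corresponding objects in dimension $d$. The identity of $S$ is the sum of the weight idempotents. Each weight has at most $N\le d$ nonzero entries, so a permutation moves its support into $\{1,\dots,d\}$. Hence $S\varepsilon S=S$.

Write $1=\sum u_jv_j$ with $u_j\in S\varepsilon$ and $v_j\in\varepsilon S$. Then $b\mapsto\sum v_jbu_j$ induces an inverse of the natural map
$$\varepsilon B\varepsilon/[\varepsilon S\varepsilon,\varepsilon B\varepsilon]\to B/[S,B].$$
So restriction of invariants from dimension $D$ to dimension $d$ is bijective. ∎

Fix $n\ge1$. For structures over $R$, write $x\approx y$ if all stable invariants over $R$ of degree at most $n$ agree on $x$ and $y$. If $f$ is such an invariant, so is $f(-\oplus y)$. Hence the equivalence classes form a commutative monoid $M$ under direct sum. We shall find a normal form for its elements.

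### Tile systems

A *tile system* $T$ consists of a finite set of labels and a finite set of tiles. Each tile has a type, a label on each of its ports, and a weight in $R$. Different tiles may carry the same labels.

The system defines a structure $x_T$ on the free module on the labels. Each tile contributes its weight times the elementary tensor specified by its labels.

A morphism of tile systems maps tiles to tiles and labels to labels, compatibly with types and ports. No condition is imposed on weights. A diagram is a tile system whose tiles are its vertices and whose labels are its edges. Expanding the contraction gives

$$Z_\Gamma(x_T)=\sum_{\phi:\Gamma\to T}\ \prod_{v\in\Gamma}\mathrm{wt}(\phi(v)).\tag{3}$$

Call a set of tiles *closed* if the set of labels on its output ports equals the set of labels on its input ports. A closed set is a diagram if no label occurs on two output ports or on two input ports.

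Invariance under the diagonal torus gives the following fact.

> **(∗)** Let $f$ be a stable invariant of degree at most $n$. Every monomial in the tile weights that occurs in $f(x_T)$ is supported on a closed set of at most $n$ tiles.

The *out-splitting* $T'$ of $T$ is defined as follows. Its labels are the output ports of the tiles of $T$. Its tiles are pairs $(\tau,\theta)$, where $\tau$ is a tile of $T$ and $\theta$ assigns to each input port $j$ of $\tau$ an output port of $T$ with the same label as $j$. The tile $(\tau,\theta)$ has the type and weight of $\tau$. Its input port $j$ is labelled $\theta(j)$. Each of its output ports is labelled by the corresponding port of $\tau$.

There is an evident morphism $T'\to T$. Every morphism from a diagram to $T$ lifts uniquely to $T'$, because the edges of the diagram determine $\theta$.

Moreover, $x_{T'}\approx x_T$. To see this, let $y$ be obtained from $x_T$ by relabelling every output port by itself. Let $g$ send each output port to its old label. Then $g\cdot y=x_T$ and $y\cdot g=x_{T'}$, so (2) applies.

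*In-splitting* is defined by exchanging inputs and outputs, and has the same properties. Let
$$T=T_0\leftarrow T_1\leftarrow T_2\leftarrow\cdots$$
be obtained by alternately out-splitting and in-splitting.

**Lemma 2.2.** If $j\ge2c$, every closed set of at most $c$ tiles in $T_j$ is a diagram.

*Proof.* Let $S_j$ be a nonempty such set, and let $S_h$ be its image in $T_h$. These sets are closed, and
$$1\le|S_0|\le|S_1|\le\dots\le|S_j|\le c.$$
So for some even $h\le2c-2$, both maps $S_{h+2}\to S_{h+1}\to S_h$ are bijective.

By the definition of out-splitting, the output ports of $S_{h+1}$ then have distinct labels. Hence so do the output ports of $S_{h+2}$. By the definition of in-splitting, the input ports of $S_{h+2}$ also have distinct labels. Thus $S_{h+2}$ is a diagram.

It remains to show that if $S_i$ is a diagram, so is $S_{i+1}$. By symmetry, consider an out-splitting, and let $(\tau,\theta)\in S_{i+1}$. Since $S_{i+1}$ is closed, each value of $\theta$ is an output port of $S_i$. Such a port is determined by its label, so $\tau$ determines $\theta$. Therefore $S_{i+1}\to S_i$ is bijective, and distinctness of labels passes to $S_{i+1}$. ∎

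Let $S^*(T)$ be the union of all closed sets of at most $n$ tiles in $T_{4n}$. Any two of its tiles lie in a closed set of at most $2n$ tiles. By Lemma 2.2, $S^*(T)$ is a diagram. By (∗),

$$x_T\approx x_{T_{4n}}\approx x_{S^*(T)}.\tag{4}$$

Every structure has the form $x_T$. So every structure is equivalent to a weighted diagram.

### The normal form

Applying (2) with diagonal $g$ moves a scalar factor from one end of an edge to the other. The class of a connected weighted diagram therefore depends only on the diagram $\Gamma$ and the product $t$ of its weights. Denote this class by $[\Gamma,t]$.

A connected diagram has no proper nonempty closed subset. By (∗), $[\Gamma,t]=0$ whenever $t=0$ or $|\Gamma|>n$.

Let $M_h$ be the submonoid generated by the $[\Gamma,t]$ with $|\Gamma|\ge h$. Thus $M_1=M$ and $M_{n+1}=0$.

**Lemma 2.3.** Every element of $M$ has the form $\sum_{|\Gamma|\le n}[\Gamma,t_\Gamma]$, with one term for each isomorphism class of connected diagrams.

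*Proof.* Let $|\Gamma|=h\le n$. We claim that

$$[\Gamma,s+t]\in[\Gamma,s]+[\Gamma,t]+M_{h+1}.\tag{5}$$

Form $T$ from $\Gamma$ by doubling one tile. Give the two copies weights $s$ and $t$, and give all other tiles weight $1$. Then $x_T$ represents $[\Gamma,s+t]$.

Every component of $S^*(T)$ covers $\Gamma$. The components with exactly $h$ vertices are precisely the images of the sections of $T_{4n}\to\Gamma$. By unique lifting, these sections correspond to the sections of $T\to\Gamma$. There are two of them, with weights $s$ and $t$. Now (4) gives (5).

Taking $s=-t$ in (5) shows that each $M_h$ is a group. It also follows that $t\mapsto[\Gamma,t]$ is additive modulo $M_{h+1}$. So each element of $M_h$ is a sum $\sum_{|\Gamma|=h}[\Gamma,t_\Gamma]$ plus an element of $M_{h+1}$. Apply this for $h=1,\dots,n$. ∎

**Proof of Theorem A.** Let $x(\mathbf t)$ be the direct sum of all connected diagrams $\Delta$ with $|\Delta|\le n$, each with weight $t_\Delta$ on one vertex and weight $1$ elsewhere. For connected $\Gamma$ with $|\Gamma|\le n$, formula (3) gives
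$$Z_\Gamma(x(\mathbf t))=\sum_\Delta|\mathrm{Hom}(\Gamma,\Delta)|\,t_\Delta^{|\Gamma|/|\Delta|}.$$
Comparing with (1), we obtain

$$w_\Gamma(x(\mathbf t))=t_\Gamma\tag{6}$$

in $\mathbb Q[\mathbf t]$.

Apply Lemma 2.3 to the generic structure $x$ over the ring $\mathbb Z[U_d]$. It gives $x\approx x(\mathbf t)$ with all $t_\Gamma\in\mathbb Z[U_d]$. These structures have the same contractions in degrees at most $n$. Hence $w_\Gamma(x)=t_\Gamma$ has integer coefficients. In particular, $w_\Gamma$ is a stable invariant over every ring, and (6) holds over every ring.

Now let $f$ be a stable invariant over $R$ of degree at most $n$. Put $\varphi(\mathbf t)=f(x(\mathbf t))\in R[\mathbf t]$. By Lemma 2.3 and (6), the generic structure $x$ over $R[U_d]$ is equivalent to $x(\mathbf t)$ with $t_\Gamma=w_\Gamma(x)$. So $f=\varphi((w_\Gamma))$ in every dimension.

By (6), the $w_\Gamma$ are algebraically independent over $R$ as stable invariants. Thus the ring of stable invariants is the polynomial ring $R[w_\Gamma]$. Lemma 2.1 completes the proof. ∎

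## 3. Invariants as eigenvalues of networks

Let $V=k^d$. We use characteristic-free Schur–Weyl duality [DP, §4]: the map $kS_l\to\mathrm{End}_G(V^{\otimes l})$ is surjective, and its kernel is the ideal generated by the antisymmetrizer on $d+1$ letters. The kernel is zero if $l\le d$.

Put
$$M_{\mathbf n}=\bigotimes_i\big(\mathrm{Hom}(V^{\otimes b_i},V^{\otimes a_i})^*\big)^{\otimes n_i}.$$
Schur–Weyl duality says that $(M_{\mathbf n}\otimes\mathrm{End}\,V^{\otimes\ell})^G$ is spanned by the $\ell$-networks of multidegree $\mathbf n$ whose vertices of each type are numbered. The linear relations among them are spanned by the alternating sums over $d+1$ edges.

Say that a finite-dimensional $G$-module has *spread at most $c$* if each of its weights $\mu$ satisfies $|\mu_i-\mu_j|\le c$ for all $i,j$. This condition passes to subquotients. The module $M_{\mathbf n}$ has spread at most $m\sum n_i$.

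**Lemma 3.1.** For each $c$ there are $l\ge0$ and $e\in kS_l$ such that $e$ acts on $V^{\otimes l}$ as an idempotent with image $E\ne0$, and the functor
$$M\mapsto(M\otimes\mathrm{End}\,E)^G$$
is exact on modules of spread at most $c$.

If $p=0$ or $p\ge c+d$, one can take $E=k$. If $p>0$ and $q>c$ is a power of $p$, one can take $\dim E=q^{d(d-1)/2}$.

*Proof.* If $p=0$ or $p\ge c+d$, the modules in question are semisimple [Jan, II.5.6, II.4.13].

For the other case, let $\lambda=(q-1)(d-1,\dots,1,0)$, and let $E$ be the induced module of highest weight $\lambda$. This is a Steinberg module. It is simple, is isomorphic to the Weyl module of weight $\lambda$, and has the stated dimension [Jan, II.3.18].

Let $M$ have spread at most $c$. Then $\lambda+\mu$ is dominant for every weight $\mu$ of $M$. By the tensor identity and Kempf vanishing, $M\otimes E$ has a good filtration. Hence $\mathrm{Ext}^1_G(E,M\otimes E)=0$ [Jan, II.4.5, II.4.13]. This proves exactness.

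It remains to show that $E$ is a direct summand of $V^{\otimes l}$, where $l=|\lambda|$. The partition $\lambda$ has distinct parts, so it is $p$-regular. Therefore two polytabloids of shape $\lambda$ have nonzero pairing under the standard bilinear form on $V^{\otimes l}$ [Jam, Theorem 11.1].

Polytabloids are highest weight vectors, so these two define embeddings $\iota_1,\iota_2:E\to V^{\otimes l}$. Composing $\iota_2$ with the contravariant transpose of $\iota_1$ gives a nonzero scalar. So $\iota_2$ splits. By Schur–Weyl duality, the resulting projector comes from $kS_l$. ∎

**Proposition 3.2.**

(a) Let $X\subseteq U_{d,k}$ be a closed $G$-stable subscheme. Suppose that $f\in k[X]^G$ is the restriction of a polynomial of degree at most $n$. Take $e$ as in Lemma 3.1 with $c=mn$. Then there is an $F\in k\mathcal D_l$, with at most $n$ vertices in each term, such that
$$F(x)=f(x)\,e\quad\text{on }X.$$

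(b) Suppose that $A\in k\mathcal D_\ell$ satisfies $A(x)=0$ for all $x\in U_d(k)$. Then $A\otimes e\in\mathcal N_{\ell+l}$, for $e$ as in Lemma 3.1 with $c$ sufficiently large.

*Proof.* Identify $\mathrm{End}\,E$ with $e\,\mathrm{End}(V^{\otimes l})\,e$.

(a) The image of $M=\bigoplus_{|\mathbf n|\le n}M_{\mathbf n}$ in $k[X]$ contains $f$. By exactness, $f\otimes\mathrm{id}_E$ lifts to $(M\otimes\mathrm{End}\,E)^G$. The lift is a combination of networks with numbered vertices. Forgetting the numbering gives $F$.

(b) We may assume that $A$ has a single multidegree $\mathbf n$. Put $M=M_{\mathbf n}\otimes\mathrm{End}\,V^{\otimes\ell}$ and $\Sigma=\prod S_{n_i}$. There is an exact sequence
$$\bigoplus_{s\in\Sigma}M\xrightarrow{\ \sum(1-s)\ }M\longrightarrow k[U_d]_{\mathbf n}\otimes\mathrm{End}\,V^{\otimes\ell}\longrightarrow0.$$
Number the vertices of the terms of $A$ to obtain $\tilde A$. By Lemma 3.1 there is an equality of tensors
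$$\tilde A\otimes e=\sum_s(1-s)B_s,$$
where the $B_s$ are combinations of numbered networks. The formal difference of the two sides is therefore a combination of alternating sums. Forgetting the numbering kills every $(1-s)B_s$, and leaves $A\otimes e\in\mathcal N_{\ell+l}$. ∎

## 4. Proof of Theorem B

We use Amitsur's formula [Am]. For square matrices over a commutative ring,

$$\det\Big(1-t\sum c_jB_j\Big)=\prod_{u\ \mathrm{Lyndon}}\det(1-c_ut^{|u|}B_u).\tag{7}$$

We also use Seshadri's theorem [Se]. Over a field, or over the ring of integers of a number field, the ring of invariants of $U_d$ is finitely generated. The quotient morphism is surjective and maps closed $G$-stable sets to closed sets. Two geometric points have the same image exactly when their orbit closures meet.

**The inclusions.** Theorem A gives $\mathcal W_d\subseteq\mathcal B_d$.

Let $A$ be a network. In dimension $D$ we have $\mathrm{tr}\,A^j=D^{c_j}Z_{\Gamma_j}$, where closing up $A^j$ produces the diagram $\Gamma_j$ and $c_j$ loops without vertices. Newton's formulas therefore express $\sigma_j(A)$ as a polynomial in the $w_\Gamma$ with coefficients in $\mathbb Q[D]$.

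By Theorem A, these coefficients take integer values at all large integers $D$. By finite differences, they take integer values at all integers. Hence $\mathcal C_d\subseteq\mathcal W_d$.

**Part (1).** Take $F$ from Proposition 3.2(a), and put $h=\dim E$. Then $\det(1-tF)=(1-tf)^h$ on $X$, so

$$f^h=\sigma_h(F).\tag{8}$$

The integer $h$ is a power of $p$. By (7), $\sigma_h(F)$ lies in the image of $k\otimes\mathcal C_d$.

In characteristic zero, (8) holds with $h=1$. This recovers $\mathbb Q\otimes\mathcal C_d=\mathbb Q\otimes\mathcal B_d$.

**Part (2).** If the orbit closures meet, all invariants agree on $x$ and $y$. Suppose that the closures $X_1,X_2$ are disjoint.

The variety $\{(g,g'):gg'=1\}$ has dimension $d^2$ and degree at most $2^{d^2}$. The orbit maps on it have degree at most $m$. By Bézout's inequality,
$$\deg X_i\le\delta:=(2m)^{d^2}.$$

We use the following case of Jelonek's Nullstellensatz [Je, Theorem 1.1]. If polynomials $L_i$ of degree one have no common zero on an affine variety of degree $\nu$, then $1=\sum g_iL_i$ on that variety, with $\deg g_iL_i\le2\nu$.

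Apply this to the coordinates of $u-v$ on $X_1\times X_2$. We obtain a polynomial
$$\Phi(u,v)=1-\sum_i g_i(u,v)(u_i-v_i)$$
of degree at most $2\delta^2$ that vanishes on $X_1\times X_2$.

Let $Q$ be the space of polynomials on $U_d$ of degree at most $2\delta^2$, and let $Q_i$ be the subspace vanishing on $X_i$. Then $\Phi\in Q_1\otimes Q+Q\otimes Q_2$. Setting $u=v$ gives $1=f_1+f_2$, where $f_i$ vanishes on $X_i$ and has degree at most $n:=4\delta^2$.

The restriction of $f_1$ to $X_1\sqcup X_2$ is invariant, with values $0$ and $1$. By (8), an invariant $\sigma_h(F)$ of degree at most $nh$ separates $x$ from $y$. It is a polynomial in the $w_\Gamma$ with $|\Gamma|\le nh$.

It remains to bound $nh$. Put $K=(2m)^{2d^2+3}$, so that $n\le K$. If $p=0$ or $p\ge mn+d$, take $h=1$. Otherwise let $q$ be the least power of $p$ exceeding $mn$. Then
$$q\le pmn\le2(mn)^2\le K^2.$$
In both cases
$$nh\le K^{1+d(d-1)}\le(2m)^{5d^4}.$$

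**Part (3).** The ring $\mathcal C_d$ is graded. Suppose that its positive-degree part $\mathcal C_+$ vanishes at a geometric point $x$ of $U_d$. By (8), every invariant takes the same value at $x$ and at $0$.

Since the quotient morphism is surjective, the positive-degree part of $\mathcal B_d$ lies in the radical of $\mathcal C_+\mathcal B_d$. As $\mathcal B_d$ is finitely generated, $\mathcal B_d/\mathcal C_+\mathcal B_d$ is a finitely generated abelian group. The graded Nakayama lemma shows that $\mathcal B_d$ is finite over $\mathcal C_d$.

Finally, $\mathcal B_d=\mathbb Z[U_d]\cap\mathbb Q[U_d]^G$ is normal, and it has the same fraction field as $\mathcal C_d$. ∎

## 5. Proof of Theorem C

The conditions are necessary. Conditions (R1), (R3) and (R5) are clear, and (R2) is (7). Condition (R4) holds because $\det(1-tH(B))$ is a conjugation-invariant polynomial in $B$, and so depends only on the characteristic polynomial of $B$.

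Now assume (R1)–(R5).

**Step 1: if $A(x)=0$ for all $x$, then $P_A=1$.**

Apply (R4) to the identity $1$-network, with $H$ a permutation. Together with (R2), this gives $P_e=\det(1-te)$ on $V^{\otimes l}$ for every $e\in kS_l$.

Take $e$ from Proposition 3.2(b), and let $h\ge1$ be its rank. By (R5) and (R3),
$$1=P_{A\otimes e}=P_A*(1-t)^h=P_A^{\,h}.$$
Hence $P_A=1$.

**Step 2: the coefficients of the $P_A$ satisfy every relation among the $\sigma_j(A)$.**

Let $A_j\in k\mathcal D_{\ell_j}$ for $1\le j\le s$. By (R1), choose matrices $B_j$ of size $d^{\ell_j}$ with $\det(1-tB_j)=P_{A_j}$.

Let $\varphi(Y_1,\dots,Y_s)$ be a polynomial in the characteristic coefficients of matrices $Y_j$ of these sizes. Suppose that $\varphi(A_1(x),\dots,A_s(x))=0$ for all $x$. We show that $\varphi(B_1,\dots,B_s)=0$.

Write $\varphi=\sum_\alpha\prod_j\varphi_{\alpha j}(Y_j)$ with each $\varphi_{\alpha j}$ invariant under conjugation. Apply Proposition 3.2(a) to the type consisting of one endomorphism, in dimension $d^{\ell_j}$. It gives a nonzero idempotent operator $e_j$, independent of $\alpha$, and combinations of networks $H_{\alpha j}$ with
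$$H_{\alpha j}(Y)=\varphi_{\alpha j}(Y)\,e_j.$$
Put
$$F=\sum_\alpha H_{\alpha1}[A_1]\otimes\dots\otimes H_{\alpha s}[A_s].$$
Then
$$F(x)=\varphi(A_1(x),\dots,A_s(x))\;e_1\otimes\dots\otimes e_s=0.$$
By Step 1, $P_F=1$.

On the other hand, $F$ is a linear combination of terms $H_1[A_1]\otimes\dots\otimes H_s[A_s]$ in which the $H_j$ are single networks. Products of such terms have the same form. By (R3) and (R4), the polynomial $P$ of any such term is
$$\det\big(1-t\,H_1(B_1)\otimes\dots\otimes H_s(B_s)\big).$$
Comparing (R2) with (7) now gives
$$P_F=\det\Big(1-t\sum_\alpha\bigotimes_jH_{\alpha j}(B_j)\Big)=\big(1-t\,\varphi(B_1,\dots,B_s)\big)^{h'},$$
where $h'=\prod_j\operatorname{rank}e_j\ge1$. Hence $\varphi(B_1,\dots,B_s)=0$.

**Step 3: construction of $x$.**

By Step 2, sending $\sigma_j(A)$ to the coefficient of $(-t)^j$ in $P_A$ defines a homomorphism to $k$ on the subalgebra generated by the $\sigma_j(A)$. By (8), $k[U_d]^G$ is integral over this subalgebra, and the homomorphism extends to it uniquely. The extension is evaluation on a unique closed orbit. ∎

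Steps 1 and 2 also work when the coefficients of the $P_A$ lie in an algebraically closed extension of $k$. So (R1)–(R5) generate, up to radical, the ideal of all relations among the $\sigma_j(A)$.

## 6. Proof of Theorem D

Integral structure constants clearly give integral contractions.

Conversely, suppose that every $Z_\Gamma(x)$ is an algebraic integer. For a network $A$, all the numbers $\mathrm{tr}\,A(x)^j$ are then algebraic integers. In particular, the eigenvalues $\alpha$ of $A(x)$ are algebraic. Let $m_\alpha$ be their multiplicities. For each nonarchimedean absolute value, the series
$$\sum_{j\ge0}\mathrm{tr}(A(x)^j)\,t^j=\sum_\alpha\frac{m_\alpha}{1-\alpha t}$$
converges on the open unit disc, and so has no pole there. Thus every $\alpha$ is an algebraic integer.

It follows that $\mathcal C_d$ takes integral values at $x$. By Theorem B(3), so does $\mathcal B_d$. Hence $x$ determines a point $\xi$ of $\mathrm{Spec}\,\mathcal B_d$ over the ring of integers $\mathcal O$ of a number field $L$.

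The unique closed orbit over $\xi$ is defined over $\overline{\mathbb Q}$. After changing basis and enlarging $L$, we may assume that $x\in U_d(L)$.

Let $\mathcal X$ be the reduced closure of the orbit of $x$ in $U_{d,\mathcal O}$. It is integral and $G$-stable. Its generic fibre is the orbit, which is geometrically irreducible. By Seshadri's theorem, the image of $\mathcal X$ in $\mathrm{Spec}(\mathcal O\otimes\mathcal B_d)$ is closed. This image contains the generic point of the section $\xi$, and hence the whole section. So $\mathcal X\to\mathrm{Spec}\,\mathcal O$ is surjective.

Rumely's local–global principle [Ru, MB] states that an integral affine $\mathcal O$-scheme of finite type has a $\overline{\mathbb Z}$-point if it surjects onto $\mathrm{Spec}\,\mathcal O$ and has geometrically irreducible generic fibre. Such a point of $\mathcal X$ is the required model.

For Hopf algebras, take the structure tensors to be the product, unit, coproduct, counit and antipode $S$. Semisimplicity is equivalent to the closed condition $S^2=\mathrm{id}$ [LR]. Semisimple Hopf algebras have finite automorphism groups [Rad]. So all orbits in this closed set have the same dimension, and they are therefore closed. A basis with integral structure constants spans a Hopf order. Conversely, contractions computed in a Hopf order are integral. ∎

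## 7. Sharpness and Meir's question

### Powers are necessary

For matrices, Donkin's theorem gives $\mathcal C_d=\mathcal B_d$. This does not extend to all types.

**Proposition 7.1.** For the type $((4,0),(0,12))$ there is an $f\in\mathcal B_2$ whose reduction modulo $3$ is not a polynomial in the $w_\Gamma$.

*Proof.* Let $\omega=v_1\otimes v_2-v_2\otimes v_1$, and define $\omega^*$ in the same way from the dual basis.

Regard $x\in V^{\otimes4}$ as a bilinear form on $V^*\otimes V^*$. Let $D(x)$ be its Gram determinant on the rank-three lattice of symmetric tensors. Then $D(gx)=\det(g)^6D(x)$. So
$$f(x,y)=D(x)\,y(\omega^{\otimes6})$$
is an integral invariant of bidegree $(3,1)$.

Evaluate at
$$x_{ijkl}=\omega_{ik}\omega_{jl}+\omega_{il}\omega_{jk},\qquad y=(\omega^*)^{\otimes6}.$$
The Gram matrix is antidiagonal with entries $2,-4,2$. Hence $f(x,y)=2^{10}$.

Every nonempty diagram contains a $y$-vertex. So a monomial of bidegree $(3,1)$ in the $w$'s is a single $w_\Gamma$, where $\Gamma$ has exactly one $y$-vertex. Such a diagram has no nontrivial automorphisms and covers no smaller diagram. Thus $w_\Gamma=Z_\Gamma$.

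Remove one $x$-vertex from $\Gamma$ and contract the rest. The result is an integer combination of the three pairings $\omega^*\otimes\omega^*$ of four indices. Up to sign, these take the values $0,6,6$ on $x$. So every such $Z_\Gamma(x,y)$ is divisible by $3$, whereas $f(x,y)$ is not. ∎

By Theorem A, this $f$ does not extend to dimension $12$, either over $\mathbb Z$ or in characteristic $3$. So no family of stable invariants generates the invariant rings of this type in all dimensions.

### Exponential degree is necessary

Take the vector $v_1$, the covector $v_d^*$, and the product with $v_jv_j=v_{j+1}$ for $j<d$ and all other products zero. A monomial of torus weight zero in the nonzero coordinates of this structure has degree divisible by $2^d$. So no invariant of degree below $2^d$ separates it from $0$. The complete binary tree with $2^{d-1}$ leaves has contraction $1$, and does separate it from $0$.

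### Proof of Theorem E

We recall Meir's construction [M1, §§3–7]. Each connected diagram covers a unique irreducible diagram, by a unique map. Fix an irreducible $\Gamma_0$ whose fundamental group $\Pi$ is free on $z_1,\dots,z_\rho$, with $\rho\ge1$. Let $\Pi^0$ be the kernel of the homomorphism $\Pi\to\mathbb Z$ sending every $z_i$ to $1$.

A finite $\Pi$-set $Y$ gives a cover of $\Gamma_0$, with contraction $Z_Y$. Put $H=\mathrm{Aut}_{\Pi^0}(Y)$. For $h\in H$, let $Y_h$ be the $\Pi$-set with the same $\Pi^0$-action as $Y$ on which $z_1$ acts as $hz_1$.

Form $H\rtimes\langle z\rangle$, where $z$ acts on $H$ by conjugation by $z_1$. By Fourier inversion on $H$, Meir's basis elements have the form

$$\beta=\frac1{|H|}\sum_{h\in H}\overline{\psi(hz)}\;Z_{Y_h}.\tag{9}$$

Here $\psi$ is the character of a representation $W$ of $H\rtimes\langle z\rangle$ that has finite image and is irreducible on $H$.

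By (6), the coefficients of $\beta$ as a polynomial in the $w_\Gamma$ are the coefficients of $\beta(x(\mathbf t))$, for large $n$. Only diagrams $\Delta$ covering $\Gamma_0$ contribute. Let $X_\Delta$ be the corresponding $\Pi$-sets, and put $X=\bigsqcup X_\Delta$. By (3),
$$Z_{Y_h}(x(\mathbf t))=\sum_{\phi\in\mathrm{Hom}_\Pi(Y_h,X)}\ \prod_\Delta t_\Delta^{|\phi^{-1}(X_\Delta)|/|X_\Delta|}.$$

Fix a monomial in $\mathbf t$. Let $\Omega$ be the finite set of $\Pi^0$-maps $\phi:Y\to X$ having the values of $|\phi^{-1}(X_\Delta)|$ prescribed by this monomial. The group $H\rtimes\langle z\rangle$ acts on $\Omega$ by
$$h\cdot\phi=\phi h^{-1},\qquad z\cdot\phi=z_1\phi z_1^{-1}.$$
The fixed points of $hz$ are exactly the $\Pi$-maps $Y_h\to X$ in $\Omega$. So the coefficient of our monomial in $\beta$ is
$$\frac1{|H|}\sum_h\overline{\psi(hz)}\,|\Omega^{hz}|=\mathrm{tr}\big(z\mid(W^*\otimes\mathbb C\Omega)^H\big).$$
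This is a sum of roots of unity. Hence $\beta\in\overline{\mathbb Z}[w_\Gamma]$.

Now let $\rho\ge2$. The double covers of $\Gamma_0$ are indexed by $u\in(\mathbb Z/2)^\rho$. Their contractions $Z_u$ are linearly independent for large $d$, and $Z_0=Z_{\Gamma_0}^2$. Put $\mathbf1=(1,\dots,1)$.

For $|Y|=2$, the elements (9) are roots of unity times $\frac12(Z_u\pm Z_{u+\mathbf1})$. In any $\overline{\mathbb Z}$-combination of them, the coefficients of $Z_u$ and $Z_{u+\mathbf1}$ differ by an algebraic integer.

For $u\ne0,\mathbf1$, the Witt–Burnside coordinate of the corresponding cover is $\frac12(Z_u-Z_0)$. It is an integral invariant by Theorem A, and it violates this condition. ∎
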